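\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact relations between the peak time and the stretching exponent of the aging relaxation rate in spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The relaxation rate $S_{ZFC}(t)$ of an aging spin glass has a peak that can be fitted by stretched exponential relaxation (SER) with a time $\tau_{SER}$ and an exponent $b$. Suzuki and Suzuki found $b\approx0.3$ at the freezing temperature, and $\tau_{SER}\propto b^{-p}$ with $p=5.2\pm0.5$ irrespective of the protocol. Their model gave $p=1.5$. We derive an exact relation between $b$ and the peak time for every response that obeys critical dynamic scaling with equilibrium exponent $a$. For log-convex scaling functions it implies $b\le\frac14\sqrt{(1+a)(1+8a)}$. For power-law scaling functions, which are exact in a spherical spin glass, the peak is unique and exists only below a threshold in $a$. Published three-dimensional exponents place it at $1.2$--$1.7$ wait times with $b=0.24$--$0.27$. We then show that an offset $t_0$ of the time origin generates a protocol-independent curve of $\tau_{SER}$ vs $1/b$, obtained in closed form. For an intrinsic exponent $0.27$ its slope is $p=4.9$, whatever the value of $t_0$. The offset is a hypothesis about the experiment and can be tested on the existing records.
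\end{abstract}

\maketitle

\section{\label{intro}Introduction}

In a zero-field cooled (ZFC) aging experiment, a spin glass (SG) is quenched to a temperature $T$ and held there for a wait time $t_w$. A field $H$ is then applied, and the magnetization is recorded for a time $t$. The relaxation rate
\begin{equation}
S_{ZFC}(t)=\frac1H\frac{dM_{ZFC}}{d\ln t}
\end{equation}
has a broad maximum at a time $t_{cr}$ of order $t_w$.\cite{Lundgren}

Suzuki and Suzuki\cite{SS} studied this maximum in the short-range SG Cu$_{0.5}$Co$_{0.5}$Cl$_2$-FeCl$_3$ graphite bi-intercalation compound. They fitted it by stretched exponential relaxation (SER) with an exponent $b$ and a time $\tau_{SER}\approx t_{cr}$. At the freezing temperature $T_{SG}$ they obtained $b\approx0.3$ and $t_{cr}\approx t_w$. For $0.3<b<0.5$, runs at different $t_w$, $T$, $H$, and temperature shift $\Delta T$ all followed
\begin{equation}
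\ln\frac{\tau_{SER}}{1\,{\rm sec}}=0.9+p\ln\frac1b,\qquad p=5.2\pm0.5,
\label{line}
\end{equation}
while for $b<0.3$ the points scattered. They compared these results with a numerical solution of the rate equation of Trachenko and Dove\cite{TD} (reviewed in Ref.~\onlinecite{Zaccone}). That equation contains no wait time and no field, and it gave $p=1.5$.

A peak near $t_w$ is known to occur in the trap model,\cite{BD} and Sibani and Boettcher\cite{SB} obtained one from a weighted sum of power laws. The two-time response is known in spherical models.\cite{CD,GL,BDG} Its scaling form and that of the ZFC susceptibility have been studied in coarsening and critical systems,\cite{HPGL,CLZ,HPP} including the critical Ising SG.\cite{HP1,HP2} To our knowledge, these works do not determine the width of the peak at $T_{SG}$ or account for Eq.~(\ref{line}).

In the present paper we obtain three results. (i) Critical dynamic scaling implies an exact relation between $b$ and $t_{cr}/t_w$, and from it an upper bound on $b$. (ii) For power-law scaling functions we determine when there is a peak, prove that it is unique, and compute $t_{cr}/t_w$ and $b$ with no adjustable parameter. (iii) An offset of the time origin produces a protocol-independent correlation between $\tau_{SER}$ and $1/b$, whose slope can match Eq.~(\ref{line}). All calculations are analytic, and the comparisons use only published numbers.

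\section{\label{back}Relaxation rate $S_{ZFC}(t_w,t)$}

\subsection{General form}

We denote the age of the system by $t'=t_w+t$ and put
\begin{equation}
x=t_w/t',\qquad y=t/t'=1-x .
\end{equation}
According to dynamic scaling at $T_{SG}$, the linear response at age $t'$ to a field pulse at age $s$ is
\begin{equation}
R(t',s)=A\,(t'-s)^{-1-a}\phi(s/t'),\qquad\phi(1)=1 .
\label{scaling}
\end{equation}
Here $a=\beta/z\nu<1$ is the equilibrium exponent, and $\phi$ is positive and smooth on $(0,1]$. We define the local exponent
\begin{equation}
\theta(x)=-\frac{d\ln\phi}{d\ln x}.
\end{equation}
As $x\to0$ it tends to $1+a-\lambda_R/z$, where $\lambda_R$ is the autoresponse exponent. For short-range systems Eq.~(\ref{scaling}) is a hypothesis, supported by simulations.\cite{HP1} In Sec.~\ref{model} it is derived for a microscopic model.

Lags shorter than a microscopic time $\tau_0$ are in equilibrium and add a constant to the magnetization. Hence
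\[
\frac{M_{ZFC}}{H}={\rm const}+A\int_{\tau_0}^{t}v^{-1-a}\phi(1-v/t')\,dv .
\]
We differentiate, let $\tau_0/t\to0$, and substitute $w=v/t'$. This gives
\begin{align}
S_{ZFC}&=A\,t^{-a}\,\Phi(x),\nonumber\\
\Phi(x)&=\phi(x)+y^{1+a}\int_0^y w^{-a}\phi'(1-w)\,dw .
\label{S}
\end{align}

\subsection{SER form near the peak}

Let $D=d/d\ln t$. We describe a positive relaxation rate by its logarithmic slope and curvature,
\begin{equation}
\sigma=-D\ln S_{ZFC},\qquad\kappa=D\sigma .
\end{equation}
The fitting function of Ref.~\onlinecite{SS} is
\begin{equation}
S_{ZFC}\propto(t/\tau_{SER})^b\exp[-(t/\tau_{SER})^b].
\label{SER}
\end{equation}
It has $\sigma=b[(t/\tau_{SER})^b-1]$, and therefore
\begin{equation}
\kappa=b^2+b\sigma .
\label{shape}
\end{equation}
A maximum with nonzero curvature thus agrees to second order with exactly one curve of the form (\ref{SER}), namely the one with
\begin{equation}
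\tau_{SER}=t_{cr},\qquad b^2=\kappa(t_{cr}).
\label{def}
\end{equation}
We adopt Eq.~(\ref{def}) as the definition of $b$. It corresponds to a fit in a narrow window around the peak.

\section{\label{model}MODEL}

We consider $N$ real spins with the Langevin dynamics
\begin{equation}
\dot s_i=\sum_jJ_{ij}s_j-\mu(t')s_i+H(t')+\eta_i .
\end{equation}
The white noise $\eta_i$ has strength $2T$, and $\mu$ enforces $\sum_i\langle s_i^2\rangle=N$. The initial state is random, and $N\to\infty$ is taken first. The eigenvectors of $J$ are uniformly distributed. Its eigenvalues are $J_{max}-k$, where $k\ge0$ has a density of bounded support with
\[
\rho(k)\simeq\rho_0k^a\quad(k\to0),\qquad0<a<1 .
\]
The semicircle law, with $a=1/2$, gives the spherical Sherrington-Kirkpatrick (SK) model. The response and its exponents are known.\cite{CD,GL,BDG} Because $b$ is a curvature, we also need the derivatives of $S_{ZFC}$ to converge, and we show this here.

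Define
\[
f(t)=\int\rho(k)e^{-kt}dk,\quad
\psi(t)=e^{\int_0^t(\mu-J_{max})ds},
\]
and $g=\psi^2$. The field changes $\mu$ only at order $H^2$. Solving the dynamics mode by mode and imposing the constraint gives
\begin{align}
R(t',s)&=f(t'-s)\,\psi(s)/\psi(t'),\\
g(t)&=f(2t)+2T\int_0^tf(2t-2s)g(s)\,ds .
\end{align}
The Laplace transform of $g$ is $\hat g=(1/F-2T)^{-1}$, where
\[
F(\zeta)=\int\frac{\rho(k)\,dk}{\zeta+2k},\qquad T_{SG}=\frac1{2F(0)} .
\]

A nonzero function is a Stieltjes function if and only if its reciprocal is a complete Bernstein function.\cite{SSV} Since $F$ is Stieltjes, $1/F-2T$ is a complete Bernstein function for $T\le T_{SG}$. Hence $\hat g$ is Stieltjes, and $g$ is completely monotone. So is $f$, which behaves as $f\simeq At^{-1-a}$ with $A=\rho_0\Gamma(1+a)$.

For small $\zeta$ we have $F(0)-F(\zeta)\propto\zeta^a$. It follows that $\hat g\propto\zeta^{-a}$ at $T_{SG}$, and that $\hat g(0)-\hat g(\zeta)\propto\zeta^a$ below $T_{SG}$. Karamata's Tauberian theorem and the monotone density theorem\cite{BGT} then give $\psi\propto t^{-\theta}$ at large $t$, with
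\begin{equation}
\theta=\begin{cases}(1-a)/2,&T=T_{SG},\\(1+a)/2,&T<T_{SG}.\end{cases}
\label{thetasph}
\end{equation}
Every derivative of $f$ and $g$ is monotone. The same theorem therefore allows these asymptotic forms to be differentiated any number of times.

With $Q(t',v)=\psi(t'-v)/\psi(t')$, the exact rate is
\begin{equation}
S_{ZFC}=tf(t)Q(t',t)+t\int_0^tf(v)\,\partial_{t'}Q(t',v)\,dv .
\end{equation}
Now measure times in units of $t_w$ and let $t_w\to\infty$. Then $Q\to(1-v/t')^{-\theta}$ together with all its derivatives. Since $Q(t',0)=1$, each $t'$ derivative of $Q$ is uniformly $O(v)$. The rescaled $f$ is bounded by a multiple of $v^{-1-a}$, so the integrand and its $t'$ derivatives are bounded by multiples of the integrable function $v^{-a}$.

By dominated convergence, $S_{ZFC}$ tends to Eq.~(\ref{S}) with $\phi=x^{-\theta}$. The convergence includes all derivatives and is uniform on compact ranges of $t/t_w>0$. In particular, a peak of Eq.~(\ref{S}) with nonzero curvature is present in the model at large $t_w$, and its $t_{cr}/t_w$ and $b$ converge to the values found below.

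\section{\label{result}RESULT}

\subsection{Relation between $b$ and $t_{cr}$}

We introduce the abbreviations
\begin{equation}
m=x-ay,\qquad n=1+a-\theta(x)\,y ,
\end{equation}
and work where $\Phi>0$ and $n>0$. Since $Dy=-Dx=xy$, Eq.~(\ref{S}) gives
\begin{align*}
D\Phi&=(1+a)x(\Phi-\phi)-x^2y\phi'\\
&=(1+a)x\Phi-xn\phi .
\end{align*}
The slope is therefore
\begin{equation}
\sigma=-m+xn\phi/\Phi .
\label{sigma}
\end{equation}

The integral in $\Phi$ can be eliminated. We take the logarithmic derivative of $\sigma+m=xn\phi/\Phi$, using $D\ln\phi=\theta y$ and $D\ln\Phi=a-\sigma$. The result is $D\ln(\sigma+m)=\sigma+L$, where
\[
L=-(1-\theta)y-a-\frac{xy(\theta-y\theta')}{n}.
\]
With $Dm=-(1+a)xy$ this becomes a Riccati equation,
\begin{equation}
D\sigma=B+\sigma(\sigma+m+L),
\label{riccati}
\end{equation}
where
\begin{equation}
B=(1+a)xy+mL .
\label{B}
\end{equation}
At a peak $\sigma=0$, so $b^2=B$. Using $(1+a)x-m=a$, we obtain
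\begin{equation}
b^2=a(y-m)+m\theta y\Bigl(1-\frac xn\Bigr)+\frac{mxy^2}{n}\,\theta' ,
\label{exact}
\end{equation}
evaluated at $x=t_w/(t_w+t_{cr})$. This relation is exact for every scaling function. The amplitude $A$ has dropped out, and $\phi$ enters only through $\theta$ and $\theta'$ at one point.

\subsection{Upper bound on the exponent $b$}

Suppose that $\theta(x)\le1$ and $\theta'(x)\le0$. The second condition says that $\ln\phi$ is convex in $\ln x$. Both hold for any positive combination of powers $x^{-\theta_j}$ with $\theta_j\le1$. We show that every peak then satisfies
\begin{equation}
b\le\tfrac14\sqrt{(1+a)(1+8a)} .
\label{bound}
\end{equation}

We have $n\ge a+x>0$, and Eq.~(\ref{sigma}) gives $m>0$ at the peak. The last term of Eq.~(\ref{exact}) is therefore not positive. Since $\theta y=1+a-n$,
\begin{align*}
\theta y\Bigl(1-\frac xn\Bigr)&=1+a+x-n-\frac{(1+a)x}{n}\\
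&\le(\sqrt{1+a}-\sqrt x)^2 .
\end{align*}
This yields a bound at each value of the peak time,
\begin{equation}
b^2\le a(y-m)+m(\sqrt{1+a}-\sqrt x)^2 .
\label{boundx}
\end{equation}
With $x=(1+a)r^2$, where $0<r<1$, it reads
\[
\frac{b^2}{1+a}\le r^2(1-r)^2+a\,r(2-r)[1-(2+a)r^2].
\]
The first term is at most $1/16$. The second is at most $a\,r(2-r)(1-2r^2)$, which does not exceed $a/2$. Indeed, $r(2-r)\le7/16$ for $r\le1/4$. For $r\ge1/4$ we have $2-r\le7/4$ and $r(1-2r^2)\le2/(3\sqrt6)$, and the product of these bounds is less than $1/2$. This proves Eq.~(\ref{bound}).

For the value $a=0.035$ measured in Ref.~\onlinecite{SS}, the bound is $b\le0.288$, whatever the autoresponse exponent.

\subsection{\label{peak}Existence and uniqueness of the peak}

For $a=0$, Eq.~(\ref{S}) reduces to $\Phi=y+x\phi(x)$. If $0<\theta(0)<1$, this function tends to 1 at both ends of the interval and exceeds 1 at small $x$. It therefore has a maximum, which persists by continuity for small $a$ at fixed $\phi$.

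A complete description is possible for
\begin{equation}
\phi=x^{-\theta},\qquad0<\theta<1,\qquad0<a\le1-\theta .
\label{power}
\end{equation}
This form is exact in Sec.~\ref{model}. It is also the form predicted by local scale invariance.\cite{HPGL} Equation~(\ref{S}) becomes $S_{ZFC}=At^{-a}x^{-\theta}G$, with
\begin{align}
G&=1-\theta x^\theta y\int_0^y\Bigl(\frac yw\Bigr)^a\frac{dw}{(1-w)^{1+\theta}}\label{G1}\\
&=1-\frac{\theta y^2}{1-a}\,{}_2F_1(1,1-a-\theta;2-a;y).\label{G2}
\end{align}
The second line follows from Euler's transformation. The series has nonnegative coefficients and sums to $(1-a)/\theta$ at $y=1$. Hence $G\ge1-y^2>0$, and Eq.~(\ref{sigma}) reads
\begin{equation}
\sigma=-m+xn/G .
\label{sigmaG}
\end{equation}

\emph{The rate $S_{ZFC}$ either decreases monotonically, or has exactly one minimum followed by exactly one maximum.} To prove this, let $x_0=a/(1+a)$. For $x\le x_0$ we have $m\le0$, so $\sigma>0$. Also $\sigma\to a>0$ as $t\to0$. By Eq.~(\ref{B}),
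\[
nB=[(1+a)^2-\theta]\,xy-mn\,[(1-\theta)y+a].
\]
This is a cubic in $x$ with the positive leading coefficient $(1+a)\theta(1-\theta)$. It is positive at $x_0$ and equals $-a(1+a)$ at $x=1$. It thus has one root below $x_0$, one root above 1, and exactly one root $x_*$ in between.

Define $E>0$ by $D\ln E=-(\sigma+m+L)$. Equation~(\ref{riccati}) becomes
\[
D(E\sigma)=EB .
\]
As $t$ increases, $E\sigma$ strictly decreases until $x=x_*$ and then strictly increases until $x=x_0$. It is positive near both ends of this range. If $\sigma(x_*)\ge0$, the rate is monotone. If $\sigma(x_*)<0$, then $\sigma$ has exactly two zeros. The later one is a maximum with $b^2=B>0$, which completes the proof.

\emph{At fixed $\theta$, the peak exists exactly for $a$ below a threshold $a_*(\theta)>0$, and a necessary condition is}
\begin{equation}
a<(3-2\sqrt2)\,\theta\approx0.172\,\theta .
\label{crit}
\end{equation}
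Equation~(\ref{G1}) shows that $G$ decreases with $a$, while $n$ and $-m$ increase. Thus $\sigma$ strictly increases with $a$ at each $x$. At $a=0$ we have $G=x+yx^\theta$, and $\sigma<0$ for $x>(1-\theta)^{1/\theta}$. This establishes the threshold within the range (\ref{power}).

A peak requires $xn<mG$ at some $x$. Using $G\le x+yx^\theta$ and $m\le x$, we get $n-m<yx^\theta$. Since $n-m=a(1+y)+(1-\theta)y$, this means
\[
a(1+y)<y(x^\theta-1+\theta)\le\theta xy ,
\]
where the last step uses $x^\theta\le1-\theta y$. The maximum of $y(1-y)/(1+y)$ is $3-2\sqrt2$, which gives Eq.~(\ref{crit}).

In the limit $a\to0$ the peak is at $x=(1-\theta)^{1/\theta}$. The spherical model ($\theta=1/2$) then has
\begin{equation}
t_{cr}=3t_w,\qquad b=3/\sqrt{160}=0.237 .
\end{equation}
For $\theta=2/3$ one finds $b=0.246$, so the constant $1/4$ in Eq.~(\ref{bound}) is within 2\% of optimal.

\subsection{\label{values}Values of $t_{cr}$ and $b$ at $T_{SG}$}

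The peak is the later root of $mG=xn$, and $b$ follows from Eq.~(\ref{exact}) with $\theta'=0$. About ten terms of the series (\ref{G2}) are sufficient. Table~\ref{tab1} lists the results.

The first row uses Eq.~(\ref{thetasph}) with the measured $a$. The next two use the exponents found by Henkel and Pleimling\cite{HP1} for the three-dimensional (3D) Ising SG. Their thermoremanent magnetization is described by Eq.~(\ref{power}) for $t'/t_w\lesssim20$, a range that contains the peak. The effective values of $\lambda_R/z$ there are $0.45$ for $\pm J$ bonds and $0.41$ for Gaussian bonds.

\begin{table}
\caption{\label{tab1}Peak at $T_{SG}$ for $\phi=x^{-\theta}$. The values of $y$ and $G$ at the peak are listed for checking. The experimental peak time is taken from the Arrhenius fit of Ref.~\onlinecite{SS}.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 &$a$&$\theta$&$y$&$G$&$t_{cr}/t_w$&$b$\\ \hline
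Spherical&0.035&0.4825&0.586&0.791&1.42&0.238\\
3D $\pm J$&0.060&0.610&0.542&0.785&1.18&0.244\\
3D Gaussian&0.044&0.634&0.630&0.697&1.70&0.266\\
Experiment&0.035&&&&1.2&$\approx0.3$
\end{tabular}
\end{ruledtabular}
\end{table}

In all three cases the peak lies close to $t_w$, and $b$ is 10--20\% below the measured value. The exponents of Ref.~\onlinecite{HP1} in four dimensions are $a=0.18$ or $0.22$ with $\theta=0.46$, and they violate Eq.~(\ref{crit}). So does the spherical SK model, with $a=1/2$ and $\theta=1/4$. Within the form (\ref{power}), the peak at $T_{SG}$ is thus present in three dimensions, but absent in four dimensions and in that mean-field model.

\subsection{\label{corr}Correlation between $\tau_{SER}$ and $1/b$}

Under Eq.~(\ref{scaling}), or any other pure scaling in $t/t_w$, the exponent $b$ is independent of $t_w$. The runs at different $t_w$ can therefore follow Eq.~(\ref{line}) only if a second time scale is present.

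Suppose that the field has already acted for a fixed time $t_0>0$ when the clock reads zero. This happens, for example, if the clock is started after the magnet has settled. Let $S_0$ be the intrinsic rate, with slope $\sigma_0$ and curvature $\kappa_0$. The recorded rate is
\begin{equation}
S_{ZFC}(t)=\frac{t}{t+t_0}\,S_0(t+t_0).
\label{shift}
\end{equation}
This is only a change of the time variable. It holds for every thermal history and beyond linear response.

Differentiating Eq.~(\ref{shift}) gives
\[
\sigma(t)=\frac{t\,\sigma_0(t+t_0)-t_0}{t+t_0}.
\]
Put $\epsilon=t_0/\tau_{SER}$. At a peak the numerator vanishes, and one more derivative gives
\begin{equation}
\sigma_0=\epsilon,\qquad b^2=\frac{\kappa_0+\epsilon+\epsilon^2}{(1+\epsilon)^2},
\label{general}
\end{equation}
where $\sigma_0$ and $\kappa_0$ are evaluated at $\tau_{SER}+t_0$. If $S_0$ has a peak and $\kappa_0>0$ everywhere, then $t\sigma_0$ increases without bound once it is positive. The recorded peak then exists and is unique.

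When $\kappa_0>0$, we may regard $\kappa_0$ as a function of $\sigma_0$. This function is unchanged when the amplitude or the time scale of $S_0$ changes. By Eq.~(\ref{general}), \emph{all protocols whose intrinsic curves have the same shape therefore fall on a single curve of $\tau_{SER}$ vs $1/b$}, regardless of how their time scales depend on $t_w$, $T$, $H$, and $\Delta T$.

Now let the intrinsic shape be SER with an exponent $b_0<1$. Equation~(\ref{shape}) gives $\kappa_0=b_0^2+b_0\epsilon$, so that
\begin{equation}
1-b^2=\frac{(1-b_0)(1+b_0+\epsilon)}{(1+\epsilon)^2}.
\label{master}
\end{equation}
The derivative
\[
\frac{db^2}{d\epsilon}=\frac{(1-b_0)(1+2b_0+\epsilon)}{(1+\epsilon)^3}
\]
is positive. Hence $\tau_{SER}$ strictly increases with $1/b$, and it diverges as $b$ approaches $b_0$.

The mean slope over the experimental interval $0.3<b<0.5$ is
\begin{equation}
p=\frac{\ln[\epsilon(0.5)/\epsilon(0.3)]}{\ln(5/3)},
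\end{equation}
which does not contain $t_0$. We take $b_0=0.27$. This is the upper value in Table~\ref{tab1}, and also the estimate that Ref.~\onlinecite{SS} obtained from the equilibrium exponents. Solving the quadratic (\ref{master}) gives $\epsilon(0.3)=0.0155$ and $\epsilon(0.5)=0.1935$, so that
\begin{equation}
p=4.9 .
\end{equation}
The measured value is $5.2\pm0.5$. The result is sensitive to $b_0$: we find $p=3.9$ for $b_0=0.24$ and $p=5.6$ for $b_0=0.28$.

The intercept of Eq.~(\ref{line}) fixes $t_0\approx20$ sec. Table~\ref{tab2} shows that Eq.~(\ref{master}) then follows the experimental line to about $0.02$ in $b$. At $T_{SG}$, where $\tau_{SER}\approx2.4\times10^3$ sec, the same offset raises $b$ from $0.27$ to $0.29$.

\begin{table}
\caption{\label{tab2}Experimental line compared with Eq.~(\ref{master}) for $b_0=0.27$ and $t_0=20$ sec.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
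$\tau_{SER}$ (sec)&1288&578&289&156&90\\ \hline
$b$ from Eq.~(\ref{line})&0.30&0.35&0.40&0.45&0.50\\
$b$ from Eq.~(\ref{master})&0.300&0.332&0.381&0.445&0.520
\end{tabular}
\end{ruledtabular}
\end{table}

The offset also reduces the scatter among protocols with different $b_0$. At fixed $\tau_{SER}$,
\begin{equation}
\frac{\partial\ln b}{\partial b_0}=\frac{2b_0+\epsilon}{2[b_0^2+(1+b_0)\epsilon+\epsilon^2]} .
\end{equation}
Its $\epsilon$ derivative has the sign of $-(b_0^2+2b_0+4b_0\epsilon+\epsilon^2)$ and is negative. For $b_0=0.27$ this sensitivity falls from $3.7$ at long $\tau_{SER}$ to $1.0$ at $b=0.5$. The points should therefore collapse at large $b$ and spread at small $b$, as was observed.

\section{\label{dis}DISCUSSION}

In Ref.~\onlinecite{SS} the peak was described by a postulated product of a power law and an SER, which has a maximum when $b>4a$. Here the peak follows from the two-time response, and $b$ is calculated. The corresponding condition, Eq.~(\ref{crit}), involves only critical exponents. The peak lies near $t_w$ and has $b$ near $1/4$ because $a$ is small.

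Equation~(\ref{master}) accounts for three features of the correlation that the rate equation\cite{TD} does not: the size of the slope, the independence of the protocol, and the change from collapse to scatter. In this picture $p$ is a crossover slope and is not a new exponent. A stretched exponential with a shifted origin has been used for luminescence decays,\cite{BBV} and timing errors in $t_w$ are known to bias aging exponents.\cite{Parker} We are not aware of an earlier derivation of Eq.~(\ref{general}) or (\ref{master}).

The leading correction to scaling cannot replace the offset. A law $b=b_0+C\tau_{SER}^{-\omega/z}$ has the local slope $p=(z/\omega)\,b/(b-b_0)$, which is at least $2z/\omega$ for $b_0<b\le2b_0$. With the 3D Ising values\cite{Janus} $\omega\approx1.1$ and $z\approx6.9$, this gives $p\gtrsim12$.

Three limitations should be stated. First, the relations of Sec.~\ref{result} are exact under their assumptions, but the scaling form is derived here only for the spherical model. The power law (\ref{power}) is approximate in general,\cite{CG} and simulated AC susceptibilities of the 3D Ising SG were fitted with a modified form.\cite{HP2}

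Second, the agreement in Table~\ref{tab1} is only semiquantitative. The calculated peaks rise less than 10\% above the preceding minimum. A fit over the two decades used in Ref.~\onlinecite{SS} would therefore return a smaller $b$ than the curvature does. Moreover, for $a=0.035$ and $t_{cr}=1.2\,t_w$, Eq.~(\ref{boundx}) allows at most $b\approx0.24$. If the measured pair is accurate and scaling holds with $\theta\le1$, the sample must have $\theta'>0$ at the peak, which would exclude Eq.~(\ref{power}) for this material. For the same reason, the SER shape of the flank in Sec.~\ref{corr} is an input taken from experiment. We also do not explain the variation of $b$ below $0.3$.

Third, Ref.~\onlinecite{SS} reports no switching time, so $t_0\approx20$ sec is an inference. It can be tested without new measurements. If the offset causes the correlation, then replotting $(t+t_0)\,dM_{ZFC}/dt$ against $t+t_0$, with one value of $t_0$ for all runs, will remove the rise of $b$ at short $\tau_{SER}$. If no value does so, the correlation is intrinsic and this explanation fails.

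\section{CONCLUSION}

Critical dynamic scaling fixes the SER exponent of the aging peak through the exact relation (\ref{exact}). For log-convex scaling functions it gives the bound (\ref{bound}). For power-law scaling functions, including that of the spherical SG, the peak is unique and exists only for small $a$. The 3D exponents give $t_{cr}/t_w=1.2$--$1.7$ and $b=0.24$--$0.27$. A fixed offset of the time origin yields the protocol-independent curve (\ref{master}). For $b_0=0.27$ its slope is $4.9$, compared with the measured $5.2\pm0.5$ and the earlier theoretical value $1.5$.

\end{document}
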